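\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}

\title[Field size of PMDS codes of locality two]{The field size of Partial MDS codes from configurations of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

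\begin{abstract}
We study the smallest fields that carry Partial MDS (PMDS) codes of locality two. Let $N$ be the size of the blocks and let $\sigma$ be the minimum of the dimension and the global parameter. We prove that $q\geq cN^{2-12/(\sigma+5)}$ for an absolute constant $c>0$. Consequently the optimal field size is $\Theta(N^2)$ when $\sigma\geq\log N$ and there are at most $N$ blocks. For a fixed number of blocks we construct codes over prime fields of size $O(N^{\lfloor\sigma/2\rfloor})$, and we show that linear field size is possible exactly when $\sigma\leq3$. The proofs use projective geometry, character sums and $\ell$-adic cohomology.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A distributed storage system has to survive two kinds of failure. Isolated failures are frequent and should be repaired by contacting few servers. Large failures are rare, but should not destroy any data. \emph{Partial MDS (PMDS)} codes \cite{BHH}, also called maximally recoverable locally repairable codes, meet both demands: their coordinates are divided into blocks that can be repaired locally, and they correct every erasure pattern that this division allows. Since the cost of encoding and decoding grows with the field, the main problem about these codes is to find the smallest field over which they exist.

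More precisely, a linear code $\mathcal C\subseteq\F_q^n$ with $m$ blocks is PMDS with localities $(2,\dots,2)$ and global parameter $s$ if:
\begin{enumerate}
\item its restriction to each block is an MDS code of dimension two;
\item its dimension is $k=2m-s$;
\item any $k$ coordinates, at most two from each block, determine the codeword.
\end{enumerate}
We refer to such codes as PMDS codes of \emph{locality two}. Throughout, $N$ is the size of the blocks, so that $n=mN$, and
\[\sigma:=\min\{k,s\}.\]

Bogart, Horlemann-Trautmann, Karpuk, Neri and Velasco \cite{BHKNV} described these codes as sets of points on $m$ lines in $\PP^{k-1}$. Their main estimate says that, for fixed $s\leq m$, such codes exist with $q=O(n^{s-1})$, and in particular over prime fields of that size. Over fields with a suitable subfield, the construction of Mart\'inez-Pe\~nas and Kschischang \cite{MPK} from linearized Reed--Solomon codes achieves $q=O(\max\{m,N\}^2)$ for every $s$. In the other direction, the method of Gopi, Guruswami and Yekhanin \cite{GGY} gives only a bound linear in $n$ when the locality is two. To our knowledge it was open whether, for fixed $m$, linear field size suffices for all $s$.

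In this article we show that it does not, and that the quadratic bound is the correct one when $\sigma$ is large. We prove the following.
\begin{enumerate}
\item (\emph{A nearly quadratic lower bound}) Theorem~\ref{thm:main} shows that every PMDS code of locality two satisfies
\[q\geq c\,N^{2-12/(\sigma+5)},\]
where $c>0$ is an absolute constant. No assumption is made on the field or on the structure of the code.
\item (\emph{The optimal field size}) Corollary~\ref{cor:optimal} deduces that the smallest field size is $\Theta(N^2)$ whenever $\sigma\geq\log N$ and $m\leq N$. In this range the codes of \cite{MPK} are optimal up to an absolute constant.
\item (\emph{Explicit constructions}) For fixed $m$, Theorem~\ref{thm:construction} gives explicit codes over all prime fields, and over all fields of a fixed characteristic, as soon as $q\geq Cn^{\lfloor\sigma/2\rfloor}$. This replaces the exponent $s-1$ of \cite{BHKNV} by $\lfloor s/2\rfloor$. For $s=3$ it lowers the best known field size from quadratic to linear.
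\item (\emph{The threshold for linear field size}) Theorem~\ref{thm:four} gives $q\geq N^{6/5}/2$ for every $\sigma\geq4$. Hence, for fixed $m$, field size $O(n)$ is possible if and only if $\sigma\leq3$ (Corollary~\ref{cor:linear}).
\end{enumerate}
We do not determine the exact exponent for any \emph{fixed} $\sigma\geq4$; see Remark~\ref{rmk:open}.

Section~\ref{sec:prelim} recalls the cohomological results that we use. Section~\ref{sec:config} restates the PMDS property in a self-dual form. Section~\ref{sec:explicit} contains the constructions, and Section~\ref{sec:four} the obstruction for $\sigma\geq4$. Section~\ref{sec:grids} proves a Schwartz--Zippel type inequality for $\ell$-adic complexes. Section~\ref{sec:main} applies it to prove the main lower bound, and closes with a comparison with the literature.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$, and $\#Y$ for the number of $\F_q$-points of a variety $Y$. We always assume $N\geq2$ and $\sigma\geq2$; for $\sigma\leq 1$ linear field size is known to suffice.

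\subsection{Preliminaries on $\ell$-adic cohomology}
This material is needed only in Sections~\ref{sec:grids} and~\ref{sec:main}. Fix a prime $\ell\nmid q$ and a nontrivial additive character $\psi$, with Artin--Schreier sheaves $\cL_{\psi(g)}$. A \emph{complex} is an object of $D^b_c(-,\Ql)$. Cohomology groups and stalks are taken over $\overline{\F}_q$. A complex $\cK$ is \emph{semiperverse} if
\[\dim\operatorname{supp}\cH^j(\cK)\leq-j\quad\text{for all }j,\]
that is, if it lies in ${}^pD^{\leq0}$. Besides proper base change, we use the following results.

\begin{enumerate}
\item[(C1)] If $Y$ is projective over $\F_q$, then $\#Y$ is the alternating trace of Frobenius on $H^*(Y)$, and the eigenvalues on $H^j(Y)$ have absolute value at most $q^{j/2}$ \cite{SGA,WeilII}.
\item[(C2)] If $g$ is an affine morphism, then $Rg_*$ preserves semiperversity (Artin's theorem, \cite[4.1.1]{BBD}).
\item[(C3)] Let $H$ be an effective Cartier divisor on a smooth variety, with inclusion $i$, and let $\jmath$ be the inclusion of its complement. The class of $H$ defines a morphism $i_*\Ql(-1)[-2]\to\Ql$. Away from the singular locus of $H$, its cone is $R\jmath_*\Ql$ \cite[Cycle, \S2]{SGA}.
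\item[(C4)] For a complex $\cK$ on $\Aff^\nu$ and $S\subseteq[\nu]$, let $\Phi_S\cK$ be the unshifted Fourier transform in the variables indexed by $S$. It is a complex on $\Aff^\nu$ whose stalk at $(y_{S^c},\eta_S)$ is
\[R\Gamma_c\bigl(\Aff^S,\ \cK(y_{S^c},\cdot)\otimes\cL_{\psi(\sum_{i\in S}\eta_iy_i)}\bigr).\]
The functor $\cK\mapsto\Phi_S\cK[|S|]$ is exact for the perverse $t$-structure \cite{KL}, \cite[1.3.2.3]{Laumon}.
\item[(C5)] If $G,g$ are polynomials of degree at most $3$ in $d$ variables over a finite field, then
\[\sum_j\dim H^j_c\bigl(\{G=0\},\cL_{\psi(g)}\bigr)\leq3(d+1)7^d.\]
This is a special case of a bound of Wan and Zhang \cite[\S1.3]{WZ}, which refines work of Katz \cite{Katz}. Any bound exponential in $d$ would do.
\end{enumerate}

\section{Codes from Configurations of Lines}\label{sec:config}

In this section we rewrite the geometric description of \cite[\S3]{BHKNV} so that $k$ and $s$ play the same role. We view the points of $\PP^1(\F_q)$ as one-dimensional subspaces of $\F_q^2$.

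\begin{definition}
A \emph{configuration} of type $(k,s)$, where $k+s=2m$, consists of a $k$-dimensional subspace $V\subseteq(\F_q^2)^m$ and nonempty sets $A_1,\dots,A_m\subseteq\PP^1(\F_q)$. A \emph{selection} is a subspace $W=W_1\oplus\cdots\oplus W_m$ in which each $W_i$ is $0$, $\F_q^2$ or an element of $A_i$. The configuration is \emph{admissible} if $V\cap W=0$ for every selection $W$ of dimension $s$.
\end{definition}

Every selection is a member of a complete flag of selections. Therefore, in an admissible configuration, every selection $W$ satisfies
\begin{equation}\label{eq:proper}
\dim(V\cap W)=\max\{0,\dim W-s\}.
\end{equation}

\begin{lemma}\label{lem:dictionary}
Let $k\geq2$. A PMDS code of locality two with dimension $k$, global parameter $s$ and blocks of size $N$ exists over $\F_q$ if and only if there is an admissible configuration of type $(k,s)$ with $|A_i|=N$ for all $i$.
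\end{lemma}
\begin{proof}
Given a code, identify its restriction to each block with $\F_q^2$. The code becomes a subspace $V\subseteq(\F_q^2)^m$. The coordinates of the $i$-th block become pairwise independent linear forms on $\F_q^2$, and we let $A_i$ be the set of their kernels. The selections of dimension $s$ are exactly the subspaces cut out by $k$ coordinates, at most two from each block. Thus the PMDS property is equivalent to admissibility.

The construction can be reversed, because \eqref{eq:proper} shows that an admissible $V$ with $k\geq2$ surjects onto each factor $\F_q^2$.
\end{proof}

We equip $(\F_q^2)^m$ with the nondegenerate alternating form
\[\omega(z,h)=\sum_{i=1}^m\det(z_i,h_i).\]

\begin{lemma}\label{lem:minors}
Let $(V,A_1,\dots,A_m)$ be admissible of type $(k,s)$.
\begin{enumerate}
\item The configuration $(V^\perp,A_1,\dots,A_m)$ is admissible of type $(s,k)$.
\item For each $1\leq r\leq\sigma$ there is an admissible configuration of type $(r,r)$ whose sets are $A_1,\dots,A_r$.
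\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each line in $\F_q^2$ is its own orthogonal, so the orthogonal of a selection is a selection. Orthogonals of complementary subspaces are complementary.

(2) Choose $W_m\in\{0,\F_q^2\}\cup A_m$ of dimension $w$, with $w\leq s$ and $2-w\leq k$. Project $\{h\in V:h_m\in W_m\}$ to the first $m-1$ factors. By \eqref{eq:proper} the projection is injective and its image has dimension $k-2+w$. The image is admissible, because adding $W_m$ to a selection of dimension $s-w$ gives a selection of dimension $s$.

We can thus pass from type $(k,s)$ to $(k-2,s)$, $(k-1,s-1)$ or $(k,s-2)$. Since $k\equiv s\pmod2$, these steps lead first to $(\sigma,\sigma)$ and then to $(r,r)$.
\end{proof}

\section{Explicit Constructions of PMDS Codes}\label{sec:explicit}

We take the $m$ lines to be rulings of a rational normal scroll. The relevant determinants then have degree at most $\lfloor\sigma/2\rfloor$ in the points. We make them nonzero over $\mathbb Z$ or $\F_p[T]$ by a congruence condition, and then apply the standard device of reducing modulo a prime too large to divide them.

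Let $a=\lceil\sigma/2\rceil$ and $b=\lfloor\sigma/2\rfloor$. We work in one of two settings:
\begin{itemize}
\item $R=\mathbb Z$ with the usual absolute value, and $t_i=i$;
\item $R=\F_p[T]$ with $|f|=p^{\deg f}$, and $t_i=T^i$.
\end{itemize}
In both cases, $\det(t_i^{e_j})\neq0$ for distinct indices $i$ and distinct exponents $e_j\geq0$. In the first case this follows from Descartes' rule of signs. In the second, the Leibniz expansion has a unique term of largest degree.

Let $I_0,I_1\subseteq[m]$ be disjoint with $2|I_0|+|I_1|=\sigma$. Consider the following $\sigma$ linear equations in the coefficients of polynomials $f,g$ with $\deg f<a$ and $\deg g<b$:
\begin{equation}\label{eq:system}
f(t_i)=g(t_i)=0\quad(i\in I_0),\qquad f(t_i)+x_ig(t_i)=0\quad(i\in I_1).
\end{equation}
Let $\Delta_{I_0,I_1}\in R[x_1,\dots,x_m]$ be the determinant of this system. The variables occur in only $b$ columns, so $\deg\Delta_{I_0,I_1}\leq b$.

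\begin{lemma}\label{lem:base}
We have $\Delta_{I_0,I_1}(t_1^a,\dots,t_m^a)\neq0$.
\end{lemma}
\begin{proof}
Let $(f,g)$ solve \eqref{eq:system} over the fraction field of $R$, with $x_i=t_i^a$. Put $d=|I_0|$, and divide $f$ and $g$ by $\prod_{i\in I_0}(X-t_i)$ to obtain $f_1$ and $g_1$. The polynomial $f_1+X^ag_1$ is a combination of $(a-d)+(b-d)=|I_1|$ distinct monomials, and it vanishes at $t_i$ for all $i\in I_1$. Hence it is zero. As $\deg f_1<a$, we get $f_1=g_1=0$.
\end{proof}

\begin{theorem}\label{thm:construction}
Let $2\leq\sigma\leq m$. There is a constant $C$ such that, whenever $q\geq CN^{\lfloor\sigma/2\rfloor}$, there exist PMDS codes of locality two over $\F_q$ with $m$ blocks of size $N$, both with $k=\sigma$ and with $s=\sigma$.

If $q$ is prime or $\sigma\leq3$, then $C$ depends only on $m$. In general it depends on $m$ and the characteristic.
\end{theorem}
\begin{proof}
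By Lemmas~\ref{lem:dictionary} and~\ref{lem:minors}, it suffices to find an admissible configuration with $k=\sigma$. Write $\F_q=R/\mathfrak m$, taking $R=\mathbb Z$ if $q$ is prime. Every nonzero element of $\mathfrak m$ has absolute value at least $q$.

Choose a prime element $\varpi\in R$ that divides none of the finitely many values in Lemma~\ref{lem:base}. Choose $N$ distinct elements $v\in R$ with $|v|\leq N$, and let $X_i$ be the set of the $N$ elements $t_i^a+\varpi v$. For $x\in X_1\times\cdots\times X_m$, each $\Delta_{I_0,I_1}(x)$ is nonzero modulo $\varpi$, hence nonzero in $R$. Its absolute value is less than $CN^b$, where $C$ depends only on $m$ and $R$. After enlarging $C$, the same bound holds for the difference of two elements of $X_i$. So if $q\geq CN^b$, the elements of each $X_i$ remain distinct in $\F_q$, and all the values $\Delta_{I_0,I_1}(x)$ remain nonzero.

Now let
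\[V=\bigl\{(f(t_i),g(t_i))_{i\in[m]}:\ f,g\in\F_q[X],\ \deg f<a,\ \deg g<b\bigr\},\]
and let $A_i$ consist of the kernels of the forms $(\alpha,\beta)\mapsto\alpha+x\beta$ with $x\in X_i$. Membership in a selection of codimension $\sigma$ is a system \eqref{eq:system}, which has only the zero solution. Therefore $\dim V=\sigma$ and the configuration is admissible.

It remains to remove the dependence on the characteristic $p$ when $\sigma\leq3$. Let $C$ be the constant for $R=\mathbb Z$. Only finitely many primes are smaller than $2C$, so we may assume $p\geq2C$. The construction over $\F_p$ gives sets $X_i\subseteq\F_p$ of size $\lfloor p/C\rfloor\geq p/(2C)$. Let $\pi:\F_q\to\F_p$ be an $\F_p$-linear map with $\pi(1)=1$. Since $b=1$, the determinants have degree at most one and integer coefficients, so $\pi(\Delta_{I_0,I_1}(x))=\Delta_{I_0,I_1}(\pi(x))$. We may therefore use the sets $\pi^{-1}(X_i)$, which have at least $q/(2C)$ elements.
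\end{proof}

\begin{example}
Let $m=k=s=3$. The coordinates of the code are points $[1:i:x]\in\PP^2$ on three concurrent lines, and the only condition involving the points is $x_1-2x_2+x_3\neq0$. Take $x_1,x_2\in\{1,\dots,N\}$ and $x_3\in\{2N,\dots,3N-1\}$. Then $x_1-2x_2+x_3$ lies between $1$ and $4N-3$. This gives a PMDS code of length $3N$ over every prime field with $p\geq4N-2$.
\end{example}

\section{PMDS Obstructions from Character Sums}\label{sec:four}

Three coplanar lines carry a group law that detects collinearity. For $s=3$ one can exploit this, as the example above does; a similar use of cubic curves appears in \cite{GGY}. Four lines in $\PP^3$ give a whole family of group laws, and we now show that a large set cannot be structured for all of them. The argument is in the spirit of the character sum method for equations with restricted solution sets \cite{GS}.

\begin{theorem}\label{thm:four}
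A PMDS code of locality two with blocks of size $N$ and $\sigma\geq4$ satisfies $q\geq N^{6/5}/2$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:dictionary} and~\ref{lem:minors} we may assume $m=k=s=4$. We may also assume $N\geq\sqrt q$. The columns of a generator matrix form sets $\Gamma_i$ of $N$ points on lines $L_i\subseteq\PP^3$, for $i=1,\dots,4$. Any four of these points, at most two from each $\Gamma_i$, span $\PP^3$. In particular the lines are pairwise skew. For $y\in\Gamma_4$ put
\[\alpha(y)=L_1\cap\langle L_2,y\rangle,\qquad\beta(y)=L_1\cap\langle L_3,y\rangle.\]
The map $\alpha$ is injective, since no plane contains both $L_2$ and $L_4$.

Fix $y\in\Gamma_4$ and project from $y$. The lines $L_1,L_2,L_3$ map isomorphically onto three distinct lines in a plane. No point of $\Gamma_1\cup\Gamma_2\cup\Gamma_3$ maps to an intersection point of these lines, and no triple in $\Gamma_1\times\Gamma_2\times\Gamma_3$ becomes collinear. We can choose coordinates $u_i:L_i\xrightarrow{\sim}\PP^1$ over $\F_q$, depending on $y$, as follows.
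\begin{itemize}
\item If $\alpha(y)\neq\beta(y)$, the three lines form a triangle. Its vertices have coordinates $0$ and $\infty$, and the other points are collinear exactly when $u_1u_2u_3=1$. We set $E=\F_q^*$.
\item If $\alpha(y)=\beta(y)$, the three lines are concurrent. The common point has coordinate $\infty$, and the other points are collinear exactly when $u_1+u_2+u_3=0$. We set $E=(\F_q,+)$.
\end{itemize}
For a character $\theta$ of $E$ let $S_i(\theta)=\sum_{x\in\Gamma_i}\theta(u_i(x))$. Since there are no collinear triples, $\sum_\theta S_1(\theta)S_2(\theta)S_3(\theta)=0$. By Cauchy--Schwarz and Parseval,
\[N^3\leq qN\max_{\theta\neq1}|S_1(\theta)|.\]
Choose $\theta_y\neq1$ attaining the maximum. Let $e_y=\theta_y\circ u_1$, extended by zero at $\alpha(y)$ and $\beta(y)$. It is a function on $L_1(\F_q)$ with $\|e_y\|^2\leq q$ and $|\langle1_{\Gamma_1},e_y\rangle|\geq N^2/q$.

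The character $e_y$ is ramified exactly on the set $\{\alpha(y),\beta(y)\}$: either tamely at two points, or with Swan conductor one at a single point. If $y$ and $y'$ give different sets, then $e_y\overline{e_{y'}}$ is ramified somewhere and has conductor of degree at most four. Weil's bound \cite[Sommes trig., \S3]{SGA} then gives $|\langle e_y,e_{y'}\rangle|\leq2\sqrt q$. As $\alpha$ is injective, at most two points of $\Gamma_4$ give the same set.

The Gram matrix of the $e_y$ therefore has absolute row sums, and hence operator norm, at most $2q+2N\sqrt q\leq4N\sqrt q$. It follows that
\[N\cdot\frac{N^4}{q^2}\leq\sum_{y\in\Gamma_4}|\langle1_{\Gamma_1},e_y\rangle|^2\leq4N\sqrt q\cdot N.\]
Thus $N^3\leq4q^{5/2}$, which implies the claim.
\end{proof}

\begin{corollary}\label{cor:linear}
Fix $m$ and $s$. PMDS codes of locality two with $m$ equal blocks, global parameter $s$ and arbitrarily large length $n$ exist over fields of size $O(n)$ if and only if $\sigma\leq3$.
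\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:construction} and~\ref{thm:four}.
\end{proof}

\section{Stalks of $\ell$-adic Complexes on Grids}\label{sec:grids}

Semiperversity says that a family of point counts can have a large error term only on a subvariety of large codimension. This principle is due to Katz and Laumon \cite{KL} and Fouvry and Katz \cite{FK}; see \cite{BKW} for an exposition. We need to apply it on a product of arbitrary sets, with constants at most exponential in the dimension. We do so by induction on the coordinates, as in the Schwartz--Zippel lemma, which avoids estimating the degrees of the strata. Sawin \cite{Sawin} obtains related bounds on stalks through polar multiplicities.

In this section we work over $\overline\F_q$. Let $\cA=A_1\times\cdots\times A_\nu\subseteq\Aff^\nu$ with $|A_i|=N$. For a complex $\cK$ on $\Aff^\nu$, let $\rho^j_S(\cK)$ be the generic rank of $\cH^j(\Phi_S\cK)$.

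\begin{lemma}\label{lem:grid}
For every complex $\cK$ on $\Aff^\nu$ and every $j$,
\[\sum_{a\in\cA}\dim\cH^j(\cK)_a\leq\sum_{S\subseteq[\nu]}N^{\nu-|S|}\rho^j_S(\cK).\]
\end{lemma}
\begin{proof}
Suppose first that $\nu=1$. Let $\mathcal G\subseteq\cH^j(\cK)$ be the subsheaf of sections with finite support. The stalks of the quotient inject into its generic stalk, so the left side is at most $N\rho^j_\emptyset(\cK)+\dim\Gamma(\mathcal G)$. Moreover, for every $\eta$,
\[\dim\Gamma(\mathcal G)=\dim H^0_c\bigl(\Aff^1,\cH^j(\cK)\otimes\cL_{\psi(\eta y)}\bigr).\]
The sheaves $\cL_{\psi(\eta y)}$ are pairwise nonisomorphic at the generic point, and $H^2_c$ is the space of coinvariants of the generic stalk. Hence $H^2_c(\Aff^1,\cH^{j-1}(\cK)\otimes\cL_{\psi(\eta y)})=0$ for all but finitely many $\eta$. For such $\eta$, the hypercohomology spectral sequence shows that the $H^0_c$ above is a quotient of $H^j_c(\Aff^1,\cK\otimes\cL_{\psi(\eta y)})$. So $\dim\Gamma(\mathcal G)\leq\rho^j_{\{1\}}(\cK)$, as required.

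Now let $\nu>1$ and $\cA'=A_1\times\cdots\times A_{\nu-1}$. Apply the case $\nu=1$ to each of the finitely many lines $\{a'\}\times\Aff^1$ with $a'\in\cA'$. For all but finitely many $c\in\overline\F_q$ we obtain
\[\sum_{a\in\cA}\dim\cH^j(\cK)_a\leq N\sum_{a'\in\cA'}\dim\cH^j(\cK)_{(a',c)}+\sum_{a'\in\cA'}\dim\cH^j(\Phi_{\{\nu\}}\cK)_{(a',c)}.\]
We apply the induction hypothesis to the restrictions of $\cK$ and $\Phi_{\{\nu\}}\cK$ to $\Aff^{\nu-1}\times\{c\}$. For $S\subseteq[\nu-1]$, the functor $\Phi_S$ commutes with this restriction, and $\Phi_S\Phi_{\{\nu\}}=\Phi_{S\cup\{\nu\}}$. A dense open subset of $\Aff^\nu$ meets all but finitely many of these hyperplanes. So for all but finitely many $c$, the generic ranks that appear are $\rho^j_S(\cK)$ and $\rho^j_{S\cup\{\nu\}}(\cK)$. This gives the inequality.
\end{proof}

\begin{proposition}\label{prop:grid}
Suppose that $\cK[d+\nu]$ is semiperverse on an open set containing $\cA$, and that $\sum_j\rho^j_S(\cK)\leq M$ for all $S\subseteq[\nu]$. Then
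\[\sum_{a\in\cA}\sum_jq^{j/2}\dim\cH^j(\cK)_a\leq M\,q^{d/2}\,(N+\sqrt q)^\nu.\]
\end{proposition}
\begin{proof}
Let $\cK'={}^p\tau_{\leq d+\nu}\cK$ be the perverse truncation. It has the same stalks as $\cK$ on $\cA$. By (C4),
\[\Phi_S\cK'={}^p\tau_{\leq d+\nu+|S|}\Phi_S\cK.\]
On a dense open set where the cohomology sheaves are lisse, this is the ordinary truncation $\tau_{\leq d+|S|}$. Hence $\rho_S^j(\cK')$ equals $\rho_S^j(\cK)$ for $j\leq d+|S|$, and vanishes otherwise. By Lemma~\ref{lem:grid} applied to $\cK'$, the sum is at most
\[\sum_{S\subseteq[\nu]}N^{\nu-|S|}\,M\,q^{(d+|S|)/2}=M\,q^{d/2}(N+\sqrt q)^\nu.\qedhere\]
\end{proof}

\section{A Nearly Quadratic Lower Bound on the Field Size}\label{sec:main}

We split the blocks into two groups. We choose points $y$ in the second group at random from the sets $A_j$, and let the points $x$ in the first group run over the entire projective lines. The expected number of dependencies is a function of $x$ with mean about $1/q$, and admissibility forces it to vanish on a grid. We show that its variance is too small to allow this when $N$ is much larger than $\sqrt q$. Completing one variable of a bilinear sum in this way is a classical technique. The work lies in obtaining square root cancellation for an arbitrary admissible configuration, in every characteristic.

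Until Theorem~\ref{thm:main} we fix $t\geq1$, put $r=3t-1$, and fix an admissible configuration $V\subseteq(\F_q^2)^r$ of type $(r,r)$ with $|A_i|=N$ and $\sqrt q\leq N\leq q$. Let
\[I=[t],\qquad J=[r]\setminus I,\qquad|J|=2t-1,\qquad\nu=2|J|.\]
Since $N\leq q$, we may change coordinates in each factor so that $A_j\subseteq\Aff^1$ for $j\in J$. Here $y_j\in\Aff^1$ stands for the line spanned by $(1,y_j)$. Write $A_I=\prod_{i\in I}A_i$ and $A_J=\prod_{j\in J}A_j$, and let $X=(\PP^1)^I$. For $x\in X$ and $y\in\Aff^J$ put
\[W_{x,y}=\bigoplus_{i\in I}x_i\oplus\bigoplus_{j\in J}y_j,\qquad\tau(x,y)=\#\PP(V\cap W_{x,y}).\]
Admissibility implies that $\tau$ vanishes on $A_I\times A_J$. Finally let
\[\mu=q^{-r}\,\#\PP^{r-1}=q^{-1}+\dots+q^{-r},\]
so that $1/q\leq\mu\leq2/q$. Sums over $x$ run over $X(\F_q)$.

\subsection{The first moment}

\begin{lemma}\label{lem:first}
For every $y\in A_J$ we have $\bigl|\sum_x\tau(x,y)-\mu\,\#X\bigr|\leq2^{t+1}q^{t/2-1}$.
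\end{lemma}
\begin{proof}
A vector of $\F_q^2$ lies on one line if it is nonzero, and on $1+q$ lines if it is zero. For $S\subseteq I$, the vectors $h\in V$ with $h_j\in y_j$ for $j\in J$ and $h_i=0$ for $i\in S$ form a space of dimension $\max\{0,t-2|S|\}$, by \eqref{eq:proper}. Counting the pairs $(x,h)$ with $0\neq h\in V\cap W_{x,y}$ gives
\[(q-1)\sum_x\tau(x,y)=\sum_{S\subseteq I}q^{|S|}\bigl(q^{\max\{0,t-2|S|\}}-1\bigr)=(q+1)^t-\sum_{S\subseteq I}q^{\min\{|S|,t-|S|\}}.\]
On the other hand, $(q-1)\mu\,\#X=(q+1)^t-q^{-r}(q+1)^t$. In both expressions the subtracted term lies between $0$ and $2^tq^{t/2}$.
\end{proof}

\subsection{The second moment as a family of divisors}

We use the Cayley trick to express $\sum_x\tau(x,y)\tau(x,y')$ through the number of points on a divisor.

Let $Z=(\F_q^2)^I\oplus\F_q^J$. For $x\in X$ let $Z_x=\bigoplus_{i\in I}x_i\oplus\F_q^J\subseteq Z$. For $z\in Z$, let $z(y)\in(\F_q^2)^r$ be the vector with components $z_i$ for $i\in I$ and $z_j\cdot(1,y_j)$ for $j\in J$. Then $z\mapsto z(y)$ is an isomorphism from $Z_x$ to $W_{x,y}$. Since $W_{x,y}^\perp=W_{x,y}$,
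\begin{equation}\label{eq:member}
h\in W_{x,y}\iff\omega(z(y),h)=0\text{ for all }z\in Z_x.
\end{equation}

Let $\widetilde Q$ be the smooth variety of tuples $(x,h,h',z,z')$ with $x\in X$, $h,h'\in V\setminus\{0\}$ and $(z,z')\in Z_x^2\setminus\{0\}$. Put $\Pi=\PP\bigl((Z\otimes V)^{\oplus2}\bigr)$, and let $Q$ be the variety of points
\[\bigl(x,\ [h],\ [h'],\ [z\otimes h:z'\otimes h']\bigr)\in X\times\PP(V)\times\PP(V)\times\Pi.\]
The map $\widetilde Q\to Q$ is a $\mathbb G_m^3$-torsor, and $Q$ is a $\PP^{2r-1}$-bundle over $P=X\times\PP(V)^2$. Thus $Q$ is smooth, projective and irreducible of dimension
\[D=t+4r-3.\]
Let $\varphi:Q\to\Pi$ be the last projection, and let $B=\Aff^J\times\Aff^J=\Aff^\nu$. The function
\[G=\omega(z(y),h)+\omega(z'(y'),h')\]
is linear in $(z\otimes h,z'\otimes h')$. It therefore defines a section of $\mathcal O(1)$ on $\Pi\times B$. Let $H\subseteq Q\times B$ be the divisor of its pullback, and let $H_{y,y'}$ be the fiber of $H$ over $(y,y')\in B$.

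By \eqref{eq:member}, $H_{y,y'}$ contains the fiber of $Q$ over $(x,[h],[h'])\in P$ if $h\in W_{x,y}$ and $h'\in W_{x,y'}$. Otherwise it meets that fiber in a hyperplane. Since $\#\PP^{2r-1}=q\,\#\PP^{2r-2}+1$ and $\#P=q^{2r}\mu^2\#X$, we obtain
\begin{equation}\label{eq:cayley}
\sum_x\tau(x,y)\tau(x,y')-\mu^2\#X=q^{-2r}\bigl(q\,\#H_{y,y'}-\#Q\bigr).
\end{equation}

The next lemma says that $\varphi$ is semismall.

\begin{lemma}\label{lem:semismall}
The complex $R\varphi_*\Ql[D]$ is semiperverse.
\end{lemma}
\begin{proof}
Consider a point of $Q$, and let $e$ be the number of $i\in I$ with $z_i=z_i'=0$. If $z$ and $z'$ are both nonzero, the image of the point determines $[h]$, $[h']$ and all but $e$ of the $x_i$. The fiber of $\varphi$ then has dimension $e$, and such points form a locus of codimension $2e$. If one of $z,z'$ is zero, the fiber has dimension $e+r-1$, and such points form a locus of codimension $e+r$.

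In all cases the codimension is at least the fiber dimension. So the points of $\Pi$ with a fiber of dimension $d$ form a set of dimension at most $D-2d$. As $R^j\varphi_*\Ql$ is supported where the fiber dimension is at least $j/2$, its support has dimension at most $D-j$.
\end{proof}

We do not know how singular the individual fibers $H_{y,y'}$ are. It will be enough that the total space is smooth, and this follows from admissibility.

\begin{lemma}\label{lem:smooth}
The divisor $H$ is smooth at every point lying over $A_J\times A_J$.
\end{lemma}
\begin{proof}
Suppose not. Then $dG=0$ at a geometric point of $\widetilde Q\times B$ with $y,y'\in A_J$. By symmetry we may assume $z\neq0$.

Differentiating in $z$ and using \eqref{eq:member} gives $h\in W_{x,y}$. Differentiating in $h$ gives $z(y)\in V^\perp$. Differentiating in $y_j$ gives $z_jh_{j,1}=0$, where $h_j=(h_{j,1},h_{j,2})$. As $h_j$ is a multiple of $(1,y_j)$, for each $j\in J$ at least one of the vectors $h$ and $z(y)$ has zero $j$-th component.

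Since $|J|=2t-1$, one of these two vectors vanishes on a set $J_0\subseteq J$ of size $t$. That vector lies in the selection with components $\F_q^2$ on $I$, $0$ on $J_0$, and $y_j$ on $J\setminus J_0$. This selection has dimension $2t+(t-1)=r$. By Lemma~\ref{lem:minors} it meets both $V$ and $V^\perp$ trivially, and this remains true over $\overline\F_q$. But $h$ and $z(y)$ are nonzero, a contradiction.
\end{proof}

\begin{proposition}\label{prop:second}
There is an absolute constant $C_1$ such that
\[\frac1{N^\nu}\sum_{y,y'\in A_J}\Bigl|\sum_x\tau(x,y)\tau(x,y')-\mu^2\#X\Bigr|\leq C_1^t\,q^{t/2-1}.\]
\end{proposition}
\begin{proof}
Let $f:Q\times B\to B$ be the projection. Let $\cK$ be the image under $Rf_*$ of the cone in (C3), so that there is a distinguished triangle
\begin{equation}\label{eq:triangle}
R(f|_H)_*\Ql(-1)[-2]\longrightarrow Rf_*\Ql\longrightarrow\cK\longrightarrow.
\end{equation}

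\emph{Step 1: traces.} Let $u\in B(\F_q)$. By proper base change there are exact sequences
\[H^j(Q)\to\cH^j(\cK)_u\to H^{j-1}(H_u)(-1).\]
By (C1), Frobenius has alternating trace $\#Q-q\,\#H_u$ on $\cK_u$, and its eigenvalues in degree $j$ have absolute value at most $q^{(j+1)/2}$. Therefore
\begin{equation}\label{eq:trace}
\bigl|q\,\#H_u-\#Q\bigr|\leq q^{1/2}\sum_jq^{j/2}\dim\cH^j(\cK)_u.
\end{equation}

\emph{Step 2: semiperversity.} Let $B^\circ=B\setminus f(\operatorname{Sing}H)$. This set is open because $f$ is proper, and it contains $A_J\times A_J$ by Lemma~\ref{lem:smooth}. By (C3), the restriction of $\cK$ to $B^\circ$ is $R(f|_U)_*\Ql$, where $U=(Q\times B^\circ)\setminus H$. The map $f|_U$ factors as
\[U\xrightarrow{\ \varphi\times\mathrm{id}\ }(\Pi\times B^\circ)\setminus\{G=0\}\longrightarrow B^\circ.\]
The first map is a base change of $\varphi$. By Lemma~\ref{lem:semismall}, it sends $\Ql[D+\nu]$ to a semiperverse complex. The second map is affine, because $G$ is a section of a relatively ample line bundle. By (C2), $\cK[D+\nu]$ is semiperverse on $B^\circ$.

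\emph{Step 3: Betti numbers.} Each line $x_i$ is spanned by $(0,1)$ or by a vector $(1,\xi_i)$. These vectors and the standard basis of $\F_q^J$ form a basis of $Z_x$. Fix also a basis of $V$, and normalize the first nonzero coordinate of $h$, of $h'$ and of $(z,z')$ to be $1$. This partitions $Q$ into $\kappa=2^t\cdot r\cdot r\cdot2r$ locally closed affine spaces of dimension at most $D$. On each of them, $G$ is a polynomial of degree at most $3$ in the affine coordinates and $(y,y')$.

Let $S\subseteq[\nu]$. The generic ranks of a complex can be read off at a suitable closed point. The stalk of $\Phi_SR(f|_H)_*\Ql$ at such a point is the compactly supported cohomology of the part of $H$ on which the coordinates of $B$ outside $S$ are fixed. The coefficients are $\cL_{\psi(g)}$, with $g$ linear in the remaining coordinates of $B$. By excision and (C5), this cohomology has total dimension at most $3\kappa(D+\nu+1)7^{D+\nu}$.

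The complex $Rf_*\Ql$ is constant, with total rank $\kappa$. The generic rank of its transform is $\kappa$ if $S=\emptyset$, and zero otherwise. Since $D+\nu=17t-9$, the triangle \eqref{eq:triangle} gives
\[\sum_j\rho_S^j(\cK)\leq C_0^t\]
for an absolute constant $C_0$.

\emph{Step 4: conclusion.} We apply Proposition~\ref{prop:grid} with $d=D$ to the grid $A_J\times A_J$. Together with \eqref{eq:trace} and $\sqrt q\leq N$, it gives
\[\sum_{y,y'\in A_J}\bigl|q\,\#H_{y,y'}-\#Q\bigr|\leq C_0^t\,q^{(D+1)/2}(2N)^\nu.\]
Now $(D+1)/2-2r=t/2-1$ and $\nu\leq4t$. The claim follows from \eqref{eq:cayley}, with $C_1=16C_0$.
\end{proof}

\subsection{The field size}

\begin{proposition}\label{prop:key}
There is an absolute constant $C_2\geq1$ such that $N^t\leq C_2^t\,q^{t/2+1}$.
\end{proposition}
\begin{proof}
Let $\bar\tau(x)=N^{-|J|}\sum_{y\in A_J}\tau(x,y)$. This function vanishes at the $N^t$ points of $A_I$, so
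\[N^tq^{-2}\leq N^t\mu^2\leq\sum_x\bigl(\bar\tau(x)-\mu\bigr)^2.\]
The right side equals
\[\Bigl(\sum_x\bar\tau(x)^2-\mu^2\#X\Bigr)-2\mu\Bigl(\sum_x\bar\tau(x)-\mu\,\#X\Bigr).\]
By Proposition~\ref{prop:second} and Lemma~\ref{lem:first}, this is at most $(C_1^t+2^{t+2})\,q^{t/2-1}$.
\end{proof}

We now drop the standing notation of this section and state the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Suppose that there is a PMDS code of locality two over $\F_q$ with dimension $k$, global parameter $s$ and all blocks of size at least $N$. If $\sigma=\min\{k,s\}\geq2$, then
\[q\geq c\,N^{2-12/(\sigma+5)}.\]
\end{theorem}
\begin{proof}
Puncturing, we may assume that all blocks have size $N$. Let $t=\lfloor(\sigma+1)/3\rfloor\geq1$, so that $r=3t-1\leq\sigma$. Lemmas~\ref{lem:dictionary} and~\ref{lem:minors} give an admissible configuration of type $(r,r)$ with sets of size $N$. Discarding one point from each set leaves sets of size $N'=N-1$, where $N/2\leq N'\leq q$.

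If $N'<\sqrt q$, then $q>N^2/4$ and we are done. Otherwise Proposition~\ref{prop:key} gives
\[q\geq(N'/C_2)^{2t/(t+2)}\geq(2C_2)^{-2}N^{2-4/(t+2)}.\]
Finally, $t+2\geq(\sigma+5)/3$.
\end{proof}

\begin{corollary}\label{cor:optimal}
If $\sigma\geq\max\{2,\log N\}$ and $m\leq N$, then the smallest field carrying a PMDS code of locality two with these parameters has size $\Theta(N^2)$, with absolute implied constants.
\end{corollary}
\begin{proof}
We have $N^{12/(\sigma+5)}\leq e^{12}$, so Theorem~\ref{thm:main} gives the lower bound. For the upper bound, \cite{MPK} constructs such codes over $\F_{q_0^2}$ for every prime power $q_0\geq\max\{m+1,N\}$. There is such a $q_0$ with $q_0\leq2N$.
\end{proof}

We finish by comparing these results with earlier work and listing what remains open.

\begin{remark}\label{rmk:comparison}
Consider first the upper bounds, for fixed $s\leq m$ and growing $n$. Over prime fields, the general result of Chen, Huang and Li \cite{CHL} gives $O(n^{k-1})$, and \cite{BHKNV} gives $O(n^{s-1})$ by a nonconstructive argument. Theorem~\ref{thm:construction} is explicit, and its exponent $\lfloor s/2\rfloor$ is smaller for every $s\geq3$. The bound of \cite{BHKNV} holds for all large prime powers, while for $\sigma\geq4$ and nonprime $q$ our constant depends on the characteristic.

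The constructions based on skew polynomials \cite{MPK,CMST,GG} require a proper subfield. For locality two and $s\geq2$ they give $O(n^2)$. Theorem~\ref{thm:construction} improves on this for $s=3$, and matches it over prime fields for $s=4,5$. For $s=2$, linear field size was already known \cite{GGY,BHKNV}.

As for lower bounds, the superlinear estimates of \cite{GGY} need larger localities. For locality two and $s\leq m$, the hyperplane lemma \cite[Lemma 3.1]{GGY} yields $q\geq(\frac m{s-1}-1)N-4$, which is linear in $n$. The survey of Brakensiek and Guruswami \cite{BG} records the optimal order of the field size only for at most two global parities, and for one family with $\Theta(\sqrt n)$ blocks. Corollaries~\ref{cor:linear} and~\ref{cor:optimal} settle it in two further ranges.
\end{remark}

\begin{remark}\label{rmk:open}
For fixed $m$ and fixed $\sigma\geq4$, our results and \cite{MPK} place the exponent of the optimal field size between
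\[\max\Bigl\{\frac65,\ 2-\frac{12}{\sigma+5}\Bigr\}\qquad\text{and}\qquad2.\]
We expect the value to be $2$, but we have proved this only in the limit $\sigma\to\infty$. The loss comes from the additional factor $q$ in Proposition~\ref{prop:key}, which becomes harmless once $t$ is comparable to $\log q$.

Our argument gives no information when $N<\sqrt q$. In particular, it does not decide whether prime fields must be larger than quadratic, or whether the field size $O(N^\lambda)$ of \cite{MPK} is optimal for a locality $\lambda\geq3$. The range in which $m$ is much larger than $N$ also remains open.
\end{remark}

\end{document}
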